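\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of strong blow-up instability]{A short proof of strong blow-up instability for standing waves of a quadratic Klein--Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miyazaki's theorems on the strong blow-up instability of standing waves for a system of quadratic Klein--Gordon equations. The earlier proofs localize a virial identity, control the errors by radial symmetry, and require a priori bounds for global solutions. We need none of these steps. For compactly supported data, the second moment of the energy density obeys an exact virial identity, and it enters a concavity inequality for a weighted $L^2$ norm with the right sign. The same proof covers one space dimension and, at the critical frequency, nonradial standing waves.
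\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the system
\begin{equation}\label{nlkg}
\begin{cases}
\pa_t^2u_1-\Delta u_1+u_1=\overline{u_1}\,u_2,\\
\pa_t^2u_2-\Delta u_2+\kappa^2u_2=u_1^2,
\end{cases}
\qquad (t,x)\in\R_+\times\R^N,
\end{equation}
for a $\C^2$-valued function $u=(u_1,u_2)$, where $1\le N\le5$ and $\kappa>0$ is the ratio of the two masses. It is a relativistic counterpart of the quadratic Schr\"odinger system of Hayashi, Ozawa and Tanaka \cite{HOT}, and $\kappa=2$ is called the mass resonance condition. The question is whether arbitrarily small perturbations of a standing wave $(e^{i\om t}\phi_1,e^{2i\om t}\phi_2)$ can blow up in finite time.

For the single equation $\pa_t^2u-\Delta u+u=|u|^{p-1}u$, instability by blow-up at $\om=0$ goes back to Payne and Sattinger \cite{PS} and Berestycki and Cazenave \cite{BC}. Shatah \cite{Sh} and Shatah and Strauss \cite{ShS} found the frequency that separates orbital stability from orbital instability. Ohta and Todorova \cite{OT} proved instability by blow-up up to and including that frequency when $N\ge2$. For $N=1$, a smaller range of frequencies is treated by Liu, Ohta and Todorova \cite{LOT}.

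Miyazaki \cite{Mi} carried the method of \cite{OT} over to \eqref{nlkg} for $2\le N\le5$, assuming $\kappa=2$ when $N=2,3$. In these two dimensions, Ohta \cite{Oh} later shortened the variational part of the proof and extended the result to $\kappa\ne2$. He retains the localized virial estimate and the a priori bound of \cite{Mi}, and he points out that this method excludes $N=1$. Real-valued solutions, which correspond to $\om=0$, are studied by Dong, Duan, Gan and Wu \cite{DDGW}.

Our aim is to prove the theorems of \cite{Mi} by one elementary blow-up argument that works in every dimension.

\subsection{Main results}

Throughout the paper, $|\om|<\min(1,\kappa/2)$. The profile $\phi=(\phi_1,\phi_2)$ of a standing wave solves
\begin{equation}\label{sp}
\begin{cases}
-\Delta\phi_1+(1-\om^2)\phi_1=\phi_1\phi_2,\\
-\Delta\phi_2+(\kappa^2-4\om^2)\phi_2=\phi_1^2.
\end{cases}
\end{equation}
By a solution of \eqref{sp} we mean a weak solution in $H^1(\R^N,\R^2)$, that is, a real-valued critical point of
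\begin{align*}
J_\om(u)={}&\frac12\int\Big(|\nabla u_1|^2+(1-\om^2)|u_1|^2\Big)dx\\
&+\frac14\int\Big(|\nabla u_2|^2+(\kappa^2-4\om^2)|u_2|^2\Big)dx
-\frac12\re\int u_1^2\,\overline{u_2}\,dx .
\end{align*}
Let $\cH^1=H^1(\R^N,\C^2)$ and $X=\cH^1\times L^2(\R^N,\C^2)$. The next two definitions are those used in \cite{Mi}.

\begin{definition}[Ground states]
The set $\cG_\om$ consists of the nontrivial radial solutions of \eqref{sp} that minimize $J_\om$ among all nontrivial radial solutions.
\end{definition}

This set is not empty \cite{HOT}.

\begin{definition}[Strong blow-up instability]\label{def:inst}
The standing wave with profile $\phi$ is strongly blow-up unstable if every neighborhood of $(\phi,(i\om\phi_1,2i\om\phi_2))$ in $X$ contains initial data for which the solution of \eqref{nlkg} has a finite maximal existence time $T_{\max}$ and satisfies $\norm{(u,\pa_tu)(t)}_X\to\infty$ as $t\uparrow T_{\max}$.
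\end{definition}

For $N\le3$, put $\om_c=1/\sqrt{5-N}$.

\begin{theorem}\label{thm:1}
Let $1\le N\le5$, $|\om|<\min(1,\kappa/2)$ and $\phi\in\cG_\om$. If $N\le3$, suppose also that $\kappa=2$ and $|\om|\le\om_c$. Then $(e^{i\om t}\phi_1,e^{2i\om t}\phi_2)$ is strongly blow-up unstable.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $1\le N\le3$, $\kappa=2$ and $|\om|=\om_c$. Then $(e^{i\om t}\phi_1,e^{2i\om t}\phi_2)$ is strongly blow-up unstable for every nontrivial solution $\phi$ of \eqref{sp}.
\end{theorem}

\begin{remark}
The two main theorems of \cite{Mi} are Theorem \ref{thm:1} for $N\ge2$, and Theorem \ref{thm:2} for $N\ge2$ and radial $\phi$. The remaining cases appear to be new, and they require no additional argument. We do not treat the extension to $\kappa\neq2$, $N=2,3$, obtained in \cite{Oh}.
\end{remark}

\begin{remark}
In \cite{Mi}, the data that blow up are those of the standing wave multiplied by $\lambda>1$. Ours are compactly supported approximations of these.
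\end{remark}

\subsection{The key of the proofs}

The proofs in \cite{OT,Mi,Oh} show that a virial functional $H$ stays below a negative constant along the perturbed solution, and so does ours. The difference lies in the passage from this bound to blow-up. Those papers truncate the weight in the virial identity. They then estimate the errors by combining radial symmetry with uniform bounds for global solutions, which are proved separately following Cazenave \cite{Ca}.

Definition \ref{def:inst} allows compactly supported data, and then no truncation is needed. Let $\cE$ be the energy density and $\rho=|x|^2+R$. For suitable constants $\beta$ and $R$, the functions
\[
V=\int\Big(\rho\,\cE-\frac\beta2|u|^2\Big)dx,\qquad W=\int\rho\,|u|^2dx
\]
satisfy
\[
V''=H,\qquad W''\ge5\int\rho\,|\pa_tu|^2dx-6V .
\]
For a global solution, the first relation forces $V\to-\infty$, as in Glassey's argument for the Schr\"odinger equation \cite{Gl}. This is not yet a contradiction, because $\cE$ has no sign. But once $V$ is negative, the second relation is exactly what Levine's concavity method \cite{Le} requires.

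The local conservation laws behind these relations are classical, and $\int|x|^2\cE\,dx$ is familiar from the conformal identity for wave equations \cite{St}. Blow-up criteria involving weighted or truncated quantities also occur in \cite{AM} and \cite[Section 3]{KSV}. What we believe to be new is the coupling of $V$ with $W$.

The functional $H$ and its estimate in terms of energy and charge are taken from \cite{OT,Mi}, and the invariant set is a potential well in the sense of \cite{PS}. In place of the separate minimization arguments of \cite{Mi} for $N\le3$, $N=4$ and $N=5$, we use a single sharp Gagliardo--Nirenberg inequality, in the manner of Weinstein \cite{We} (see also \cite{HOT}). The idea of solving one minimization problem and deducing the rest by scaling is also used in \cite{JL,Oh}. Apart from textbook facts, the only results we quote are two linear Strichartz estimates, and these only for $N=5$.

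\subsection{Notation}

We give $\C^2$ the real inner product
\[
z\cdot w=\re\Big(z_1\overline{w_1}+\frac12z_2\overline{w_2}\Big),
\]
and write $|z|^2=z\cdot z$ and $\norm{u}^2=\int|u|^2dx$. Put
\[
m=\operatorname{diag}(1,\kappa),\quad A=\operatorname{diag}(1,2),\quad
F(z)=(\overline{z_1}z_2,\,z_1^2),\quad p(z)=\re(z_1^2\overline{z_2}).
\]
Then \eqref{nlkg} reads $\pa_t^2u-\Delta u+m^2u=F(u)$, the standing wave is $e^{i\om tA}\phi$, and
\begin{equation}\label{alg}
p'(z)w=2F(z)\cdot w,\qquad F(z)\cdot z=\tfrac32p(z),\qquad F(z)\cdot iAz=0 .
\end{equation}
For $(u,v)\in X$, the energy density, the energy and the charge are
\[
\cE=\tfrac12\big(|v|^2+|\nabla u|^2+|mu|^2-p(u)\big),\quad
E=\int\cE\,dx,\quad Q=\int v\cdot iAu\,dx .
\]
Along a solution we take $v=\pa_tu$. With
\[
L(u)=\norm{\nabla u}^2,\quad M_\om(u)=\norm{mu}^2-\om^2\norm{Au}^2,\quad P(u)=\int p(u)\,dx,
\]
we have $J_\om=\frac12(L+M_\om-P)$, and $(L+M_\om)^{1/2}$ is an equivalent norm on $\cH^1$. Moreover,
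\begin{equation}\label{S}
S_\om(u,v):=(E-\om Q)(u,v)=J_\om(u)+\tfrac12\norm{v-i\om Au}^2 .
\end{equation}
To treat all dimensions together, we set
\[
\beta=\max(N,4),\qquad \alpha=\beta-N,\qquad \gamma=3\beta-2N=\beta+2\alpha .
\]

\medskip

Section \ref{sec:lwp} recalls the local theory. The blow-up criterion is proved in Section \ref{sec:blow}, and the facts about ground states in Section \ref{sec:gs}. Section \ref{sec:main} combines them.

\section{Local well-posedness in the energy space}\label{sec:lwp}

A solution on $[0,T)$ is a function $u$ with $(u,\pa_tu)\in C([0,T),X)$ that satisfies \eqref{nlkg} in the sense of distributions or, equivalently, in Duhamel's form. The following is standard. We include the proof for completeness.

\begin{proposition}\label{lwp}
For all data in $X$, \eqref{nlkg} has a unique maximal solution $u$ on $[0,T_{\max})$, and $u\in L^4((0,T)\times\R^N)$ for $T<T_{\max}$. If $T_{\max}<\infty$, then $\norm{(u,\pa_tu)(t)}_X\to\infty$ as $t\uparrow T_{\max}$. If the data vanish for $|x|>r$, then $u(t)$ vanishes for $|x|>r+t$.
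\end{proposition}

\begin{proof}
Let $\pa_t^2w-\Delta w+m^2w=f$ on $(0,T)\times\R^N$, where $T\le1$. Then
\begin{equation}\label{str1}
\sup_t\norm{(w,\pa_tw)(t)}_X+\norm{w}_{L^4_{t,x}}
\le C\big(\norm{(w,\pa_tw)(0)}_X+\norm{f}_{L^1_tL^2_x}\big).
\end{equation}
For $N\le4$ this follows from the energy inequality and $H^1\subset L^4$. For $N=5$ it is a Strichartz estimate, as is the bound
\begin{equation}\label{str2}
\norm{w}_{L^3_{t,x}}\le C\norm{f}_{L^{3/2}_{t,x}}\qquad\text{if $N=5$ and $(w,\pa_tw)(0)=0$}.
\end{equation}
Both are cases of \cite[Lemma 2.1]{KSV}, after rescaling each component to unit mass. By H\"older's inequality,
\[
\norm{F(u)-F(\tilde u)}_{L^1_tL^2_x}
\le CT^{1/2}\big(\norm{u}_{L^4_{t,x}}+\norm{\tilde u}_{L^4_{t,x}}\big)\norm{u-\tilde u}_{L^4_{t,x}} .
\]
So Duhamel's map is a contraction on a ball of $L^4_{t,x}$, for a time $T$ that depends only on an upper bound for the norm of the data. This gives existence, uniqueness in $L^4_{t,x}$ and the blow-up alternative. The Picard iterates vanish for $|x|>r+t$ by the finite speed of propagation of the linear equation, and hence so does $u$.

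If $N\le4$, every solution is in $L^4_{t,x}$ locally in time, so uniqueness is proved. If $N=5$, two solutions $u,\tilde u$ with the same data lie in $C_tL^3_x$, and \eqref{str2} gives
\[
\norm{u-\tilde u}_{L^3_{t,x}}\le C\big(\norm{u}_{L^3_{t,x}}+\norm{\tilde u}_{L^3_{t,x}}\big)\norm{u-\tilde u}_{L^3_{t,x}} .
\]
Thus they agree for a short time and, by continuation, as long as both exist.
\end{proof}

\section{Virial identities and a blow-up criterion}\label{sec:blow}

\begin{lemma}\label{lem:id}
Every solution of \eqref{nlkg} conserves $E$ and $Q$ and satisfies, in the sense of distributions,
\begin{align}
\pa_t^2\cE&=\sum_{j,k=1}^N\pa_j\pa_k(\pa_ju\cdot\pa_ku)+\Delta\big(|\pa_tu|^2-\cE\big),\label{id1}\\
\pa_t^2|u|^2&=\Delta|u|^2+5|\pa_tu|^2+|\nabla u|^2+|mu|^2-6\cE .\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Multiply the equation by $\pa_tu$, $\pa_ju$, $iAu$ and $2u$. By \eqref{alg}, the results are
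\begin{align*}
\pa_t\cE&=\textstyle\sum_j\pa_j(\pa_tu\cdot\pa_ju),\\
\pa_t(\pa_tu\cdot\pa_ju)&=\textstyle\sum_k\pa_k(\pa_ju\cdot\pa_ku)+\pa_j\big(|\pa_tu|^2-\cE\big),\\
\pa_t(\pa_tu\cdot iAu)&=\textstyle\sum_j\pa_j(\pa_ju\cdot iAu),\\
(\pa_t^2-\Delta)|u|^2&=2\big(|\pa_tu|^2-|\nabla u|^2-|mu|^2\big)+3p(u).
\end{align*}
To justify this, compute with $u^\varepsilon=\eta_\varepsilon*u$, where $\eta_\varepsilon$ is a mollifier in $x$. This function solves the equation up to the error $\eta_\varepsilon*F(u)-F(u^\varepsilon)$. On compact time intervals the error tends to $0$ in $L^2_{t,x}$, because $u\in L^4_{t,x}$. The four multipliers stay bounded in $L^2_{t,x}$, and all the quadratic and cubic expressions above converge in $L^1_{t,x}$. So we may let $\varepsilon\to0$.

The first two identities give \eqref{id1}, and the last is \eqref{id2}. The densities and currents belong to $C_tL^1_x$, so integrating the first and third identities in $x$ gives the conservation laws.
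\end{proof}

For $(u,v)\in X$, define
\begin{equation}\label{H}
H(u,v)=\gamma E(u,v)-\frac{\beta-4}2L(u)-\frac\beta2\norm{mu}^2-\Big(\frac\beta2+2\alpha\Big)\norm{v}^2 .
\end{equation}
This is the functional that \cite{Mi} calls $K$ for $N=4,5$ and $H$ for $N=2,3$. The next proposition is the main step of the paper.

\begin{proposition}\label{prop:blow}
Let $u$ be a maximal solution of \eqref{nlkg} with compactly supported data. If $H(u,\pa_tu)\le-\delta$ on $[0,T_{\max})$ for some $\delta>0$, then $T_{\max}<\infty$.
\end{proposition}

\begin{proof}
Let $\rho(x)=|x|^2+\gamma/\min(1,\kappa^2)$, so that $\rho|mu|^2\ge\gamma|u|^2$. Set
\[
V(t)=\int\rho\,\cE\,dx-\frac\beta2\norm{u}^2,\qquad W(t)=\int\rho\,|u|^2dx .
\]
Since $u$ vanishes outside a cone $|x|\le r+t$, we may integrate \eqref{id1} and \eqref{id2} against $1$ and $\rho$. As $\pa_j\pa_k\rho=2\delta_{jk}$, we obtain
\begin{align*}
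V''&=2L(u)+2N\big(\norm{\pa_tu}^2-E\big)-\frac\beta2\big(5\norm{\pa_tu}^2+L(u)+\norm{mu}^2-6E\big)\\
&=H(u,\pa_tu),\\
W''&=\int\rho\big(5|\pa_tu|^2+|\nabla u|^2+|mu|^2\big)dx-(3\beta-2N)\norm{u}^2-6V\\
&\ge5\int\rho\,|\pa_tu|^2dx-6V .
\end{align*}
Both second derivatives are continuous in $t$, so $V$ and $W$ are of class $C^2$.

Suppose that $T_{\max}=\infty$. Since $V''\le-\delta$, we have $V\le-1$ for large $t$. For such $t$ we get $W''\ge6$, so $W\to\infty$. Also, by the Cauchy--Schwarz inequality,
\[
(W')^2=4\Big(\int\rho\,u\cdot\pa_tu\,dx\Big)^2\le4W\int\rho\,|\pa_tu|^2dx\le\frac45WW'' ,
\]
which says that $(W^{-1/4})''\le0$ for large $t$. A positive concave function on a half-line $[t_0,\infty)$ is nondecreasing. This contradicts $W^{-1/4}\to0$.
\end{proof}

\section{Characterization of the ground states}\label{sec:gs}

From now on, $\phi$ is a nontrivial solution of \eqref{sp} and $d=J_\om(\phi)$. We begin with the Nehari and Pohozaev identities.

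\begin{lemma}\label{lem:poh}
We have $d>0$, $L(\phi)=Nd$, $M_\om(\phi)=(6-N)d$ and $P(\phi)=4d$.
\end{lemma}

\begin{proof}
Testing \eqref{sp} with $\phi$ gives $(L+M_\om)(\phi)=\frac32P(\phi)$. Hence $P(\phi)=4d$ and $(L+M_\om)(\phi)=6d>0$. Next apply \eqref{id1} to $u=e^{i\om tA}\phi$. Here $\cE$ does not depend on $t$, and $\int(|\pa_tu|^2-\cE)\,dx=-d$. Take $\chi\in C_c^\infty(\R^N)$ equal to $|x|^2$ near $0$, test with $n^2\chi(x/n)$, and let $n\to\infty$. Dominated convergence gives $0=2L(\phi)-2Nd$.
\end{proof}

For $u\in\cH^1$, write $a(u)=L(u)/L(\phi)$ and $b(u)=M_\om(u)/M_\om(\phi)$.

\begin{proposition}\label{prop:gn}
If $\phi\in\cG_\om$, then $P(u)\le4d\,a(u)^{N/4}\,b(u)^{(6-N)/4}$ for all $u\in\cH^1$.
\end{proposition}

\begin{proof}
Let $\sigma\in(0,\infty)$ be the supremum of $P$ on $\{u\in\cH^1:(L+M_\om)(u)\le1\}$. Replacing each component of $u$ by the symmetric decreasing rearrangement of its modulus preserves $M_\om$, does not increase $L$, and does not decrease $P$ (the P\'olya--Szeg\H{o} and Hardy--Littlewood inequalities, see \cite{LL}). So there is a maximizing sequence $g_n$ whose components are nonnegative, radial and nonincreasing. The $L^2$ bound then gives $|g_n(x)|\le C|x|^{-N/2}$, and hence $\int_{|x|>r}|g_n|^3dx\le Cr^{-N/2}$. By Rellich's theorem, a subsequence converges weakly in $\cH^1$ and strongly in $L^3$. Its limit $g$ is a real radial maximizer, and $(L+M_\om)(g)=1$ by homogeneity.

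Since $g$ maximizes $P/(L+M_\om)^{3/2}$, it satisfies
\[
(-\Delta+m^2-\om^2A^2)g=cF(g),\qquad c=\frac2{3\sigma}.
\]
Thus $cg$ is a nontrivial radial solution of \eqref{sp}. Lemma \ref{lem:poh}, applied to $cg$, and the minimality of $\phi$ give $c^2=6J_\om(cg)\ge6d$. Therefore $\sigma\le4d(6d)^{-3/2}$, that is,
\[
P(u)\le4d\Big(\frac{Na(u)+(6-N)b(u)}6\Big)^{3/2}\qquad\text{for all }u\in\cH^1 .
\]
Given $u\ne0$, apply this to $u(\mu\,\cdot)$ with $\mu^2=b(u)/a(u)$. For that function both $a$ and $b$ equal $\mu^{-N}b(u)$. We obtain $\mu^{-N}P(u)\le4d\,(\mu^{-N}b(u))^{3/2}$, which is the assertion.
\end{proof}

Define
\[
B(u)=\frac{\beta-4}2L(u)+\frac\beta2M_\om(u).
\]
By Lemma \ref{lem:poh}, $B(\phi)=\gamma d$.

\begin{lemma}\label{lem:bar}
If $\phi\in\cG_\om$, $u\in\cH^1$ and $B(u)=\gamma d$, then $J_\om(u)\ge d$.
\end{lemma}

\begin{proof}
Let $a=a(u)$ and $b=b(u)$. By Proposition \ref{prop:gn},
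\[
2J_\om(u)/d\ge Na+(6-N)b-4a^{N/4}b^{(6-N)/4}.
\]
If $N\le4$, the hypothesis says that $b=1$, and $4a^{N/4}\le Na+4-N$ by concavity. If $N=5$, it says that $a+b=2$, so $ab\le1$ and $4a^{5/4}b^{1/4}\le4a$. In both cases the right-hand side is at least $2$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

Assume the hypotheses of either theorem, and put $\theta=\alpha\om^2/(1-\om^2)$. Then
\begin{equation}\label{theta}
0\le\theta\le1\qquad\text{and}\qquad 2\alpha\om^2\norm{Au}^2=\theta B(u)\quad\text{for all }u\in\cH^1 .
\end{equation}
Indeed, $\alpha=\theta=0$ if $N\ge4$. If $N\le3$, then $m=A$, so $B(u)=2(1-\om^2)\norm{Au}^2$. In this case $\theta\le1$ is the condition $|\om|\le\om_c$, and $\theta=1$ when $|\om|=\om_c$.

Expanding $\norm{v-i\om Au}^2\ge0$ gives $\norm{v}^2\ge2\om Q(u,v)-\om^2\norm{Au}^2$. We insert this in \eqref{H} and use \eqref{theta} to get
\begin{equation}\label{Hbound}
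H(u,v)\le(\gamma S_\om-2\alpha\om Q)(u,v)-(1-\theta)B(u)\qquad\text{on }X .
\end{equation}

Let $\mathcal U$ be the open set of all $(u,v)\in X$ such that
\[
S_\om(u,v)<d,\qquad B(u)>\gamma d,\qquad(\gamma S_\om-2\alpha\om Q)(u,v)<(1-\theta)\gamma d .
\]
It contains $\lambda(\phi,i\om A\phi)$ for every $\lambda>1$. Indeed, at this point \eqref{S}, Lemma \ref{lem:poh} and \eqref{theta} give
\[
S_\om=(3\lambda^2-2\lambda^3)d<d,\qquad B=\lambda^2\gamma d,\qquad 2\alpha\om Q=\theta\lambda^2\gamma d\ge\theta\gamma d .
\]
Compactly supported pairs are dense in $X$, so $\mathcal U$ contains compactly supported data arbitrarily close to $(\phi,i\om A\phi)$. Let $u$ be the solution with such data. By Proposition \ref{lwp}, both theorems follow once we show that $T_{\max}<\infty$. By \eqref{Hbound}, the conservation laws and the third condition defining $\mathcal U$, there is $\delta>0$ such that
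\begin{equation}\label{final}
H(u(t),\pa_tu(t))\le-\delta-(1-\theta)\big(B(u(t))-\gamma d\big),\qquad 0\le t<T_{\max}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By \eqref{S} and the conservation of $S_\om$, we have $J_\om(u(t))<d$ for all $t$. Lemma \ref{lem:bar} shows that the continuous function $B(u(t))$ never equals $\gamma d$. It starts above this value, so it stays above it. Hence \eqref{final} gives $H\le-\delta$, and Proposition \ref{prop:blow} gives $T_{\max}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Here $\theta=1$, so \eqref{final} already reads $H\le-\delta$. Proposition \ref{prop:blow} again gives $T_{\max}<\infty$.
\end{proof}

\end{document}
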